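\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of symmetry in a sub-spherical sector]{A short proof of symmetry for positive solutions of mixed boundary value problems in a sub-spherical sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yao: in a planar sub-spherical sector of opening $\beta\le 2\pi/3$, every positive solution of $\Delta u+f(u)=0$ that vanishes on the arc and satisfies the Neumann condition on the two sides is even and monotone. The original proof uses different moving plane schemes for three ranges of $\beta$. We instead maximize $u(x)-u(y)$ over all pairs of points whose perpendicular bisector is an admissible line. One argument covers the whole range, and the bound on $\beta$ enters only through the inequality $\cos(\beta/2)\ge 1/2$.
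\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
This note concerns positive solutions of the mixed problem
\begin{equation}\label{eq:main}
\begin{cases}
\Delta u+f(u)=0,\quad u>0 & \text{in }\Sigma,\\
u=0 & \text{on }\Gamma_D,\\
\partial_\nu u=0 & \text{on }\Gamma_N,
\end{cases}
\end{equation}
in a planar domain $\Sigma$ bounded by a circular arc $\Gamma_D$ and two segments of equal length.

For the Dirichlet problem, symmetry of positive solutions is obtained by the method of moving planes \cite{Ser71,GNN79,BN91}. Neumann sides obstruct the method, because the values of $u$ on them are unknown. Berestycki and Pacella \cite{BP89} overcame this for convex sectors whose vertex is the center of the arc. Yao, Chen and Gui \cite{YCG21} treated super-spherical sectors, where the center lies behind the vertex, and Li and Yao \cite{LY24} treated triangles. In a sub-spherical sector the center lies in the domain. This case was solved under restrictions on the angles by Chen, Li and Yao \cite{CLY21}, and then for all openings up to $2\pi/3$ by Yao \cite{Yao26}. Our purpose is to give a simpler proof of the latter result.

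\subsection{Problem setting and main result}
Let $0<\beta<\alpha\le\pi$. We place the vertex at $V=(0,0)$ and the center at $O=(c,0)$, where $c=\sin\frac{\alpha-\beta}{2}/\sin\frac\beta2>0$, and set
\[
\Sigma=\Big\{x\in\R^2:\ |x_2|\cot\tfrac\beta2<x_1<c+\sqrt{1-x_2^2}\Big\}.
\]
This is the domain of \cite{Yao26}, translated along the $x_1$-axis. The Dirichlet boundary is the closed arc $\Gamma_D=\{(c+\cos\phi,\sin\phi):|\phi|\le\alpha/2\}$, with upper and lower endpoints $P_+$ and $P_-$. The Neumann boundary $\Gamma_N$ consists of $V$ and the open segments $\Gamma_N^\pm$ from $V$ to $P_\pm$; see Figure~\ref{fig}. By a solution we mean a function
\[
u\in C^2(\Sigma)\cap C(\overline\Sigma)\cap C^1(\Sigma\cup\Gamma_N^+\cup\Gamma_N^-)
\]
satisfying \eqref{eq:main}. No differentiability is required at the three corners.

\begin{thm}[Yao {\cite[Theorem 1.1]{Yao26}}]\label{thm:main}
Let $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$, $0<\beta<\alpha\le\pi$ and $\beta\le2\pi/3$. Every solution $u$ of \eqref{eq:main} satisfies:
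\begin{enumerate}[label=\rm(\roman*)]
\item $u(x_1,x_2)=u(x_1,-x_2)$ in $\Sigma$;
\item $x_2u_{x_2}<0$ in $\Sigma\cap\{x_2\ne0\}$;
\item $u_{x_1}<0$ in $\Sigma$.
\end{enumerate}
\end{thm}

\begin{figure}[htp]\centering
\begin{tikzpicture}[scale=2.7]
\coordinate (V) at (0,0); \coordinate (O) at (0.657,0);
\coordinate (Pp) at (1.080,0.906); \coordinate (Pm) at (1.080,-0.906);
\coordinate (M) at (1.080,0); \coordinate (A) at (40:0.42);
\fill[gray!35] (V)--(40:0.27)--(-40:0.27)--cycle;
\draw[thick] (Pm) arc (-65:65:1) -- (V) -- cycle;
\draw[dotted] (Pp)--(Pm) (V)--(M);
\draw (A)--(O) (A)--(Pm); \draw[dashed] (A)--(M);
\foreach \p in {O,M,A} \fill (\p) circle (0.012);
\node[left] at (V) {\footnotesize $V$};
\node[below] at (0.69,0) {\footnotesize $O$};
\node[right] at (M) {\footnotesize $M$};
\node[above] at (A) {\footnotesize $A$};
\node[above] at (Pp) {\footnotesize $P_+$};
\node[below] at (Pm) {\footnotesize $P_-$};
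\node[left] at (0.21,0.21) {\footnotesize $Q_+$};
\node[left] at (0.21,-0.23) {\footnotesize $Q_-$};
\node[above left] at (40:0.95) {\small $\Gamma_N^+$};
\node[below left] at (-40:0.95) {\small $\Gamma_N^-$};
\node[right] at (1.62,0.3) {\small $\Gamma_D$};
\end{tikzpicture}
\caption{The sector, the triangle $C_t=VQ_+Q_-$ (shaded), and the rays from a point $A\in\Gamma_N^+$.}\label{fig}
\end{figure}

\subsection{Ideas of the proof}
The proof in \cite{Yao26} moves one line at a time. Each line needs boundary information supplied by other lines, so the order of the moves matters. This leads to dyadic inductions on the angle, truncated and doubled domains, and separate arguments for $\beta\le\pi/3$, $\pi/3<\beta<\pi/2$ and $\beta\ge\pi/2$.

We move all lines at once. Consider the pairs $(x,y)$ whose perpendicular bisector is admissible and avoids a triangle $C_t$ that shrinks to $V$, and maximize a small perturbation of $u(x)-u(y)$ over them. If one point of a maximizing pair lies on a Neumann side, we push it into $\Sigma$ along a circle centered where the bisector meets that side. This costs nothing to first order, and it keeps the pair admissible except in two configurations. Each of the two is excluded by one elementary inequality between angles.

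The push is the deterministic counterpart of the mirror coupling of reflected Brownian motions, in which the mirror turns about a ``hinge'' \cite{BB99,BK00,AB08}. Two-point maximum principles are also a well-established tool; see \cite{And15}. From \cite{Yao26} we borrow the two families of lines, the two angle inequalities (Lemma~2.8 there), and the use of the Hartman--Wintner theorem on the Neumann sides (Lemma~3.7 there). Comparing two values of $u$ through successive reflections, as in our Lemma~\ref{lma:center}, is a device of \cite{YCG21,Yao26}. All of this is proved below. We quote only interior elliptic regularity, the strong maximum principle, Hopf's lemma and Proposition~\ref{prop:HW}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} contains the preliminaries. Section~\ref{sec:start} sets up the moving lines and proves strict inequalities at any level that the method has reached. Section~\ref{sec:proof} shows that the method cannot stop and deduces Theorem~\ref{thm:main}.

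\section{Some preliminaries}\label{sec:pre}

The hypotheses of Theorem~\ref{thm:main} are in force throughout, and $L$ is a Lipschitz constant of $f$ on $[0,\max u]$. The unit tangents and inner unit normals of $\Gamma_N^\pm$ are
\[
\tau_\pm=(\cos\tfrac\beta2,\pm\sin\tfrac\beta2),\qquad n_\pm=(\sin\tfrac\beta2,\mp\cos\tfrac\beta2).
\]
Let $R=|P_\pm|$, and let $M=(M_1,0)$ be the midpoint of $P_+P_-$. The domain $\Sigma$ is convex, and the chord $P_+P_-$ divides it into an open triangle $\mathcal T$ and an open circular segment $\mathcal S$. Since $\beta<\alpha\le\pi$, we have $0<c\le M_1$, so $O\in\overline{\mathcal T}$. The problem is invariant under $x_2\mapsto-x_2$, so whatever we prove for $\Gamma_N^+$ also holds for $\Gamma_N^-$.

\subsection{The zero set}
We use the following classical result of Hartman and Wintner \cite{HW53}; for bounded potentials see \cite[Theorem 2.1]{HHT09}.

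\begin{prop}\label{prop:HW}
Let $\Omega\subset\R^2$ be open and connected, let $q\in L^\infty(\Omega)$, and let $v\in W^{1,2}_{\mathrm{loc}}(\Omega)$, $v\not\equiv0$, solve $\Delta v+qv=0$. If $v(A)=0$, then $v(A+z)=p(z)+o(|z|^k)$ as $z\to0$, where $p$ is a nonzero homogeneous harmonic polynomial of some degree $k\ge1$.
\end{prop}

\subsection{Two inequalities between angles}
Given $A\in\Gamma_N^+$, we use polar coordinates
\[
[r,\theta]=A+r(\cos\theta\,\tau_++\sin\theta\,n_+).
\]
Thus $P_+$ has angle $0$, $V$ has angle $\pi$, and the downward vertical ray has angle $\gamma=(\pi+\beta)/2$. Let $\theta_O,\theta_P\in(0,\pi)$ be the angles of $O$ and $P_-$. They depend continuously on $A$, and $\theta_P<\gamma$.

\begin{lma}\label{lma:angles}
For every $A\in\Gamma_N^+$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\theta_P<2\theta_O$;
\item $2\theta_P-\pi\le\theta_O$;
\item if $\theta_O\le\pi/2$, then $[r,\theta]\in\Sigma$ for $0<r\le|AP_+|$ and $0<\theta<\theta_P$.
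\end{enumerate}
\end{lma}

\begin{proof}
Let $\theta_M$ be the angle of $M$ and put $\mu=\theta_P-\theta_M>0$. As $O$ lies on the segment $VM$, we have $\theta_M\le\theta_O$. The points $P_\pm$ are equidistant from the line $AM$, so
\[
|AP_+|\sin\theta_M=|AP_-|\sin\mu .
\]
Since $|AP_+|<|AP_-|$ and $\mu+\theta_M<\pi$, it follows that $\mu<\theta_M$. This gives (a), and also $\mu<\pi/2$.

Next compare the distances from $P_-$ to the lines $AM$ and $AP_+$. Because $\cos\frac\beta2\ge\frac12$,
\[
|AP_-|\sin\mu\le|P_-M|=\tfrac12|P_+P_-|\le|P_+P_-|\cos\tfrac\beta2=|AP_-|\sin(\pi-\theta_P).
\]
Hence $\mu\le\pi-\theta_P$, that is, $2\theta_P-\pi\le\theta_M$. This gives (b).

In (c), the vector $O-A$ has positive first and negative second coordinate. For $p\in\Gamma_D\setminus\{P_+\}$, the vector $p-P_+$ has nonnegative first and negative second coordinate. Therefore
\[
|p-A|^2-|P_+-A|^2=2(p-P_+)\cdot(O-A)>0 .
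\]
A ray with angle in $(0,\theta_P)$ leaves $\Sigma$ at such a point $p$, which proves (c).
\end{proof}

\subsection{A barrier}
The next lemma replaces the maximum principle for domains of small volume \cite{BN91}. For $x,y\in\overline\Sigma$ put
\[
d(x,y)=\min\{|x-y|,\ \dist(x,\partial\Sigma),\ \dist(y,\partial\Sigma)\}.
\]

\begin{lma}\label{lma:barrier}
There are $\delta>0$ and $\Phi\in C^2(\R^2\times\R^2)$ such that for all $x,y\in\overline\Sigma$:
\begin{enumerate}[label=\rm(\alph*)]
\item $|\Phi(x,y)|<1/4$;
\item $n_\pm\cdot\nabla_x\Phi>0$ and $n_\pm\cdot\nabla_y\Phi>|\nabla_x\Phi|$;
\item if $x\ne y$, $d(x,y)<\delta$, and $\sigma$ is the reflection exchanging $x$ and $y$, then the Laplacian of $\xi\mapsto\Phi(\xi,\sigma\xi)$ at $\xi=x$ is greater than $L$.
\end{enumerate}
\end{lma}

\begin{proof}
For small $\eta>0$, the linear function $\Phi_0=\eta\,(x_1\sin\frac\beta2+2y_1)$ satisfies (a) and (b). Take smooth cutoff functions $\zeta$ on $\R^2$ and $\omega$ on $\R$, with values in $[0,L+1]$ and $\omega$ even. We require them to equal $L+1$ within distance $\delta$ of $\partial\Sigma$ and of $0$, respectively, and to vanish beyond distance $2\delta$. Let $h$ be the logarithmic potential of $\zeta$, so that $\Delta h=\zeta$. Let $\chi''=\omega$ with $\chi(0)=\chi'(0)=0$. Set
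\[
\Phi(x,y)=\Phi_0(x,y)+h(x)+h(y)+\chi(|x-y|).
\]
The cutoffs are uniformly bounded and the measures of their supports tend to $0$ with $\delta$. Hence $h$ and $\chi$ tend to $0$ in $C^1$ on bounded sets, and (a) and (b) persist for small $\delta$. The Laplacian in (c) equals $\zeta(x)+\zeta(y)+4\omega(|x-y|)\ge L+1$.
\end{proof}

\section{The start of the method of moving planes}\label{sec:start}

\subsection{Admissible half-planes and pairs}
We consider open half-planes $H$ whose boundary line $T$ meets $\Sigma$. Let $\sigma$ be the reflection in $T$, let $e$ be the unit normal of $T$ pointing into $H$, and put
\[
D_H=H\cap\Sigma\cap\sigma\Sigma,\qquad w_H=u-u\circ\sigma .
\]
The set $D_H$ is open and convex, and $|\Delta w_H|\le L|w_H|$ in it. If $w_H\le0$ in $D_H$, then $\partial_eu\le0$ on $T\cap\Sigma$.

For $t>0$ let $Q_\pm=t\tau_\pm$, let $C_t$ be the closed triangle $VQ_+Q_-$, and define
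\[
\HH^1_t=\{H:\ H\cap C_t=\emptyset,\ O\notin H\},\qquad
\HH^2_t=\{H:\ H\cap C_t=\emptyset,\ P_+,P_-\in\overline H\}.
\]
The family $\HH_t=\HH_t^1\cup\HH_t^2$ grows as $t$ decreases. We call $t$ \emph{good} if $w_H\le0$ in $D_H$ for every $H\in\HH_t$. Our goal is to show that every $t>0$ is good.

We restate this in terms of pairs. For $x,y\in\overline\Sigma$ consider the affine function
\[
\ell(p)=\ell_{x,y}(p)=|p-x|^2-|p-y|^2,
\]
and define the compact sets
\begin{align*}
K^1_t&=\{(x,y)\in\overline\Sigma\times\overline\Sigma:\ \ell\ge0\text{ at }V,Q_+,Q_-\text{ and }O\},\\
K^2_t&=\{(x,y)\in\overline\Sigma\times\overline\Sigma:\ \ell\ge0\text{ at }V,Q_+,Q_-,\ \ \ell\le0\text{ at }P_+,P_-\}.
\end{align*}
If $x\ne y$, then $\ell(x)<0<\ell(y)$. So the boundary of $H=\{\ell<0\}$ meets $\Sigma$, we have $x\in H$ and $y=\sigma x$, and $(x,y)\in K_t^i$ exactly when $H\in\HH_t^i$. Sliding $x$ and $y$ towards a point of $T\cap\Sigma$ shows that
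\begin{equation}\label{eq:slide}
(x,y)\text{ is a limit of pairs }(\xi,\sigma\xi)\text{ with }\xi\in D_H .
\end{equation}
Thus $w_H\le0$ in $D_H$ for all $H\in\HH^i_t$ if and only if $u(x)\le u(y)$ on $K^i_t$.

Finally, for $A\in\Gamma_N^+$ and $0<\theta<\pi$, let $H_{A,\theta}$ be the half-plane that contains $P_+$ and is bounded by the line through $A$ with angle $\theta$. Its reflection sends $[r,\phi]$ to $[r,2\theta-\phi]$, and $w_{H_{A,\theta}}\le0$ implies $\partial_\theta u\ge0$ along that line in $\Sigma$. If $|A|\ge t$, then $C_t$ lies in the range of angles $[\gamma,\pi]$. Hence, for $|A|\ge t$,
\begin{equation}\label{eq:pencil}
H_{A,\theta}\in\HH^1_t\ \text{ if }0<\theta\le\min\{\theta_O,\gamma\},\qquad
H_{A,\theta}\in\HH^2_t\ \text{ if }\theta_P\le\theta\le\gamma .
\end{equation}

\begin{lma}\label{lma:closed}
All large $t$ are good. If $t>0$ and every $t'>t$ is good, then $t$ is good.
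\end{lma}

\begin{proof}
For large $t$ we have $\Sigma\subset C_t$, so $\HH_t$ is empty. For the second claim write $H\in\HH_t$ as $\{\ell<0\}$ with $\ell$ affine. If $O\notin H$, put $\ell_\epsilon=\ell+\epsilon$. If $O\in H$, then $O\notin C_t$, so $t<R$, and we put $\ell_\epsilon(p)=\ell(p)+\epsilon(M_1-p_1)$, which agrees with $\ell$ at $P_\pm$. In both cases $\ell_\epsilon>0$ on $C_t$. Hence, for small $\epsilon>0$, the half-plane $\{\ell_\epsilon<0\}$ belongs to $\HH_{t'}$ for some $t'>t$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Strict inequalities at a good level}

\begin{lma}\label{lma:tangent}
If $s$ is good, then $\tau_\pm\cdot\nabla u(A)<0$ for all $A\in\Gamma_N^\pm$ with $|A|\ge s$.
\end{lma}

\begin{proof}
Let $A\in\Gamma_N^+$. Extend $u$ by even reflection to $\Omega=\Sigma\cup B$, where $B$ is a small disc centered at $A$. The extension solves the same equation, so it lies in $W^{3,p}_{\mathrm{loc}}(\Omega)$ for all $p<\infty$. The angular derivative $v=\partial_\theta u$ about $A$ is odd in $\theta$ in $B$, and $|\Delta v|=|\partial_\theta f(u)|\le L|v|$ almost everywhere. Since $A\ne O$, some circle centered at $A$ crosses $\Gamma_D$ transversally, and $u$ is not constant along it in $\Sigma$. So $v\not\equiv0$, and Proposition~\ref{prop:HW} gives
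\[
v=b\,r^k\sin k\theta+o(r^k),\qquad b\ne0,\quad k\ge1 .
\]
By \eqref{eq:pencil}, $b\sin k\theta\ge0$ on $J=(0,\min\{\theta_O,\gamma\}]\cup[\theta_P,\gamma]$. Thus $b>0$, and the interval $(\pi/k,2\pi/k)$ misses $J$. If $k\ge2$, then $\pi/k<\gamma$, which forces $\theta_O\le\pi/k$ and $2\pi/k\le\theta_P$. This contradicts Lemma~\ref{lma:angles}(a). Hence $k=1$, and $\tau_+\cdot\nabla u(A)=-b<0$.
\end{proof}

\begin{lma}\label{lma:strict}
If $s$ is good and $H\in\HH_s$, then $w_H<0$ in $D_H$ and $\partial_eu<0$ on $T\cap\Sigma$.
\end{lma}

\begin{proof}
By the strong maximum principle and Hopf's lemma, it suffices to exclude $w_H\equiv0$. In that event $u=u\circ\sigma$ on $\overline\Sigma\cap\sigma\overline\Sigma$ by \eqref{eq:slide}. In particular $\partial_eu=0$ on $T\cap\Sigma$, and $\sigma\Gamma_D$ does not meet $\Sigma$.

The line $T$ misses the interior of $C_s$. So an endpoint $A$ of the chord $T\cap\Sigma$ either lies on $\Gamma_D$, or lies on $\Gamma_N^\pm$ and has $|A|\ge s$. In the latter case $\partial_eu(A)=0$ and the Neumann condition give $\nabla u(A)=0$, contrary to Lemma~\ref{lma:tangent}. Hence both endpoints lie on $\Gamma_D$.

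Suppose that $T$ is not the line $P_+P_-$. Then $O\notin T$, and one endpoint is interior to $\Gamma_D$. At that point $\sigma\Gamma_D$ crosses $\Gamma_D$ transversally and so enters $\Sigma$, a contradiction. This proves the lemma for every line other than $P_+P_-$.

Suppose that $T$ is the line $P_+P_-$, so that $C_s\subset\overline{\mathcal T}$. The triangle $\mathcal T$ meets $\sigma\mathcal S$ but not its boundary, so $\sigma\mathcal T\subset\mathcal S$. Hence the open segment $\sigma\Gamma_N^+$ lies in $\mathcal S$, and by symmetry the normal derivative of $u$ vanishes on it. But the line containing this segment bounds a half-plane that misses $\overline{\mathcal T}$ and therefore belongs to $\HH_s^1$. This contradicts the case already proved.
\end{proof}

\subsection{Lines through the center}
The following lemma disposes of the first of the two exceptional configurations.

\begin{lma}\label{lma:center}
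Let $s$ be good. If $t<s$ is close enough to $s$, then $u(x)\le u(y)$ for all $(x,y)\in K^1_t$ with $x\in\Gamma_N^+\cup\Gamma_N^-$ and $\ell_{x,y}(O)=0$.
\end{lma}

\begin{proof}
Otherwise there are $t_j\nearrow s$ and such pairs $(x_j,y_j)\in K^1_{t_j}$ with $u(x_j)>u(y_j)$ and, say, $x_j\in\Gamma_N^+$. The bisector of the pair passes through $O$ and meets $\Gamma_N^+$ at a point $A_j$ with $t_j\le|A_j|<|x_j|$. In polar coordinates about $A_j$,
\[
x_j=[r_j,0],\qquad y_j=[r_j,2\theta_O(A_j)].
\]
Since $y_j\in\overline\Sigma$, we have $\theta_O(A_j)\le\pi/2$, and so $|A_j|\le c\cos\frac\beta2<R$. Along a subsequence, $A_j\to A\in\Gamma_N^+$ and $r_j\to r$, where $|A|\ge s$, $\theta_O=\theta_O(A)\le\pi/2$ and $0\le r\le|AP_+|$.

If $r=0$, Lemma~\ref{lma:tangent} gives the contradiction
\[
0<\frac{u(x_j)-u(y_j)}{r_j}\longrightarrow(1-\cos2\theta_O)\,\tau_+\cdot\nabla u(A)<0 .
\]

If $r>0$, put $g(\theta)=u([r,\theta])$, so that $g(0)\ge g(2\theta_O)$. We have $\theta_P-\theta_O<\theta_P/2$ by Lemma~\ref{lma:angles}(a), and $\theta_O,\theta_P<\gamma$. So we can choose $\psi\in(0,\theta_P/2)$ with $\theta_O+\psi\in[\theta_P,\gamma]$. Then $\psi<\theta_O$, and we choose $\epsilon\in(0,\psi)$ with $\epsilon+\psi\le\theta_O$. By Lemma~\ref{lma:angles}(c), the points $[r,2\epsilon]$ and $[r,2\psi]$ lie in $\Sigma$. By \eqref{eq:pencil}, $H_{A,\theta}\in\HH_s$ for $\theta=\epsilon$, $\epsilon+\psi$ and $\psi+\theta_O$. These three reflections give
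\[
g(0)\le g(2\epsilon)<g(2\psi)\le g(2\theta_O),
\]
where the middle inequality is strict by Lemma~\ref{lma:strict}. This is again a contradiction.
\end{proof}

\section{The proof for $\beta\le2\pi/3$}\label{sec:proof}

\begin{prop}\label{prop:open}
If $s>0$ is good, then some $t\in(0,s)$ is good.
\end{prop}

\begin{proof}
Write $W(x,y)=u(x)-u(y)$, and take $\delta$ and $\Phi$ from Lemma~\ref{lma:barrier}. By Lemma~\ref{lma:strict}, $W<0$ on $(K^1_s\cup K^2_s)\cap\{d\ge\delta\}$. By compactness we may fix $t\in(0,s)$ so close to $s$ that Lemma~\ref{lma:center} applies and
\begin{equation}\label{eq:far}
W<0\quad\text{on }(K^1_t\cup K^2_t)\cap\{d\ge\delta\}.
\end{equation}
We prove that $W\le0$ on $K=K^i_t$, first for $i=1$ and then for $i=2$. When $i=2$ we may therefore use the result for $i=1$.

Suppose that $m=\max_KW>0$, and set
\[
F(x,y)=W(x,y)+m\,\Phi(x,y)+\epsilon\log\frac{|y|}{\diam\Sigma},
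\]
with $F=-\infty$ when $y=V$. By \eqref{eq:slide}, $K$ contains a pair with $y\ne V$ and $W>m/2$. Fix $\epsilon>0$ so small that $F>m/4$ at this pair. Let $(x,y)$ maximize $F$ over $K$, and let $\ell=\ell_{x,y}$. Then $y\ne V$ and $W(x,y)>0$, so $x\ne y$. Also $|x|\ge|y|$ because $\ell(V)\ge0$, so $x\ne V$. We exclude the remaining positions of $x$ and $y$ in turn.

\medskip
\textbf{Step 1.} \emph{Neither point lies on $\Gamma_D$.}
Since $u(x)>u(y)\ge0$, we have $x\notin\Gamma_D$. Suppose that $y\in\Gamma_D$.

If $i=1$, then $|x|\ge|y|\ge R$, which places $x$ in $\overline{\mathcal S}$. Moreover $|x-O|\ge|y-O|=1$. Hence $x\in\Gamma_D$, a contradiction.

If $i=2$, write $y=a_+P_++a_-P_-$ with $a_\pm\ge0$ and $a_++a_-\ge1$. Since $\ell$ is affine, we get the contradiction
\[
0<\ell(y)=a_+\ell(P_+)+a_-\ell(P_-)+(1-a_+-a_-)\ell(V)\le0 .
\]

\medskip
\textbf{Step 2.} \emph{The push.}
Suppose that one of the two points, call it $z$, lies on $\Gamma_N^+$. Since $\ell(z)\ne0$, the function $\ell$ has at most one zero $A$ on the line $VP_+$. Keep the other point fixed and move $z$ into $\Sigma$ with initial velocity $n_+$. Move it along the circle centered at $A$ if $A$ exists, and along a straight line otherwise.

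The Neumann condition holds at $z$, and $n_+\cdot\nabla\log|z|=0$. So $F$ has positive initial derivative by Lemma~\ref{lma:barrier}(b), and the pair must leave $K$ at once. The value $\ell(A)=0$ is preserved, so the constraints at $V$, $Q_+$ and $P_+$ continue to hold for a short time. At $p\in\{Q_-,O,P_-\}$ we have $(p-z)\cdot n_+>0$. Hence $\ell(p)$ strictly decreases if $z=x$ and strictly increases if $z=y$. We conclude:
\begin{itemize}
\item if $x\in\Gamma_N^+$, then either $\ell(Q_-)=0$, or $i=1$ and $\ell(O)=0$;
\item if $y\in\Gamma_N^+$, then $i=2$ and $\ell(P_-)=0$.
\end{itemize}

\medskip
\textbf{Step 3.} \emph{The point $x$ lies in $\Sigma$.}
Suppose that $x\in\Gamma_N^+$. Then $y_2\le|y|\sin\frac\beta2\le|x|\sin\frac\beta2=x_2$, and $y_2=x_2$ would force $y=x$. Therefore
\[
\ell(Q_-)=\ell(Q_+)+4t\sin\tfrac\beta2\,(x_2-y_2)>0 .
\]
By Step 2, $i=1$ and $\ell(O)=0$. Now Lemma~\ref{lma:center} gives $W(x,y)\le0$, a contradiction. The side $\Gamma_N^-$ is excluded in the same way.

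\medskip
\textbf{Step 4.} \emph{The point $y$ lies in $\Sigma$.}
Suppose that $y\in\Gamma_N^+$. By Step 2, $i=2$ and $\ell(P_-)=0$. Since $\ell(y)>0\ge\ell(P_+)$ and $\ell(Q_+)\ge0$, the zero $A$ exists and satisfies $\max\{|y|,t\}\le|A|\le R$. If $A=P_+$, then $\ell\ge0$ on $\overline{\mathcal T}$, which contains $O$. The pair then belongs to $K^1_t$, where we already know that $W\le0$. So $A\in\Gamma_N^+$, and in polar coordinates about $A$,
\[
y=[r,\pi],\qquad x=[r,\theta],\qquad\theta=2\theta_P-\pi .
\]
Here $\theta>0$ because $x\in\Sigma$, and $\theta<\theta_P<\gamma$. Moreover $\theta\le\theta_O$ by Lemma~\ref{lma:angles}(b). Thus $H_{A,\theta}\in\HH^1_t$ by \eqref{eq:pencil}, and the result for $i=1$ gives $\partial_\theta u(x)\ge0$.

Now move both points, to $[r,\theta+\rho/r]$ and $[r,\pi-\rho/r]$. Their bisector does not change, so the pair stays in $K$ for small $\rho>0$. Both points move with unit speed, and the initial velocity of $y$ is $n_+$. By Lemma~\ref{lma:barrier}(b),
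\[
\frac{dF}{d\rho}\Big|_{\rho=0}\ge\frac1r\,\partial_\theta u(x)+m\big(n_+\cdot\nabla_y\Phi-|\nabla_x\Phi|\big)>0,
\]
which contradicts maximality. The side $\Gamma_N^-$ is excluded in the same way.

\medskip
\textbf{Step 5.} \emph{The interior.}
We now know that $x,y\in\Sigma$, and $d(x,y)<\delta$ by \eqref{eq:far}. Let $\sigma$ be the reflection exchanging $x$ and $y$. For $\xi$ near $x$ the pair $(\xi,\sigma\xi)$ belongs to $K$, so $\xi\mapsto F(\xi,\sigma\xi)$ has a local maximum at $x$. The logarithm is harmonic, so Lemma~\ref{lma:barrier}(c) gives
\[
0\ge\Delta_\xi F(\xi,\sigma\xi)\big|_{\xi=x}>f(u(y))-f(u(x))+mL\ge L\big(m-W(x,y)\big)\ge0 .
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lma:closed} and Proposition~\ref{prop:open}, every $t>0$ is good. Let $\lambda>0$, and let $H$ be one of the half-planes $\{x_1>\lambda\}$, $\{x_2>\lambda\}$, $\{x_2<-\lambda\}$, with boundary meeting $\Sigma$. Then $H$ misses $C_t$ for small $t$. It also misses $O$, unless $H=\{x_1>\lambda\}$ with $\lambda<c$, in which case it contains $P_\pm$. So $H\in\HH_t$, and Lemma~\ref{lma:strict} gives (ii) and (iii).

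For $x\in\Sigma$ with $x_2>0$ and small $\lambda>0$, the half-plane $\{x_2>\lambda\}$ gives $u(x_1,x_2)\le u(x_1,2\lambda-x_2)$. Letting $\lambda\to0$, we get $u(x_1,x_2)\le u(x_1,-x_2)$. The half-planes $\{x_2<-\lambda\}$ give the reverse inequality, and (i) follows.
\end{proof}

\begin{rmk}
The hypothesis $\beta\le2\pi/3$ is used only in Lemma~\ref{lma:angles}(b), which is used only in Step 4. As $A\to V$ we have $\theta_O\to\beta/2$ and $\theta_P\to\beta$, so that inequality fails near the vertex when $\beta>2\pi/3$. Our argument does not decide the case $2\pi/3<\beta<\pi$, which is also left open in \cite{Yao26}.
\end{rmk}

\end{document}
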